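\documentclass[12pt]{article}

\usepackage{latexsym,amsfonts,amsthm,amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{rem}[lemma]{Remark}

\def\sphere{{\mathbb S}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\G{{\cal G}}
\def\A{{\cal A}}
\def\cO{{\cal O}}

\begin{document}

\title{A short proof of the groupoid quantization of the standard Podle\'s sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bonechi, Ciccoli, Staffolani and Tarlini integrated the semiclassical standard
Podle\'s sphere to a symplectic groupoid on $T^*\sphere^2$. They obtained Sheu's
groupoid from a singular real polarization, and its Hilbert algebra, with the correct
modular class, from a complex one. We give an elementary and self-contained proof of
this result. The groupoid, its symplectic form and the modular function all come from
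one flow, which is linear in time in homogeneous coordinates. The modular class of
the Hilbert algebra comes from one change of variable. Poisson--Lie theory,
symplectic reduction, dilogarithm identities and saddle point estimates are not needed.
\end{abstract}

\section{Introduction}

A Poisson manifold with degenerate bracket lies outside the reach of geometric
quantization, but its symplectic groupoid does not. The groupoid multiplication is
then expected to turn the space of quantum states into an algebra. The
prequantization step of this program is due to Weinstein and Xu \cite{WeXu}, and the
appropriate notion of polarization to Hawkins \cite{Hawkins}.

The standard Podle\'s sphere \cite{Podles} is a good test, because the answer is known
beforehand: by the work of Sheu \cite{Sheu1,Sheu2}, its $C^*$-algebra is that of a
groupoid $\G_S$. The test was carried out in \cite{BCST}. If $(\sphere^2,\pi)$ denotes
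the semiclassical sphere, the main result of that paper has three parts.
\begin{itemize}
\item[$i$)] The source simply connected symplectic groupoid of $(\sphere^2,\pi)$ is
$T^*\sphere^2$, with explicit structure maps and symplectic form
\cite[Proposition 6.1]{BCST}.
\item[$ii$)] The Bohr--Sommerfeld leaves of a singular real polarization form the
topological groupoid $\G_S$. The modular function descends to $\hbar c_1$, where $c_1$
is the standard cocycle of $\G_S$ \cite[Section 7.1]{BCST}.
\item[$iii$)] Polarized sections for a complex polarization form a left Hilbert
algebra. It embeds isometrically in the convolution algebra of $\G_S$, and its modular
cocycle is continuously cohomologous to $c_1$ \cite[Proposition 8.3]{BCST}.
\end{itemize}
The proof given there has two substantial steps. Part ($i$) is derived from the
integration of Poisson homogeneous spaces by symplectic reduction \cite{BCST0}, through
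a computation of dressing transformations in $SL(2,\C)$. Part ($iii$) requires the
asymptotics of two sequences of moments, which are found from the inversion formula
for the dilogarithm and a saddle point evaluation. The real polarization was later
recast in terms of integrable models \cite{BCT,Bonechi} and extended to $\C P_n$ in
\cite{BCQT}, where the integration still rests on \cite{BCST0}. The polarized
sections are used by Lackman \cite[Section 9.2]{Lackman}, who takes them from
\cite{BCST}. We know of no other proof of ($iii$).

Here we prove all three parts, as Propositions \ref{prop_groupoid}, \ref{prop_BS} and
\ref{prop_hilbert}, and we replace both steps. For the first we use the flow
$(a,b,s)\mapsto(a+ts\bar b,b,s)$, which descends to a complete flow on $T^*\sphere^2$.
The symplectic form is the average of the canonical form along this flow. It is thus
smooth and exact by construction, and it is nondegenerate over the zero of $\pi$
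because the flow is stationary there. For the second step we observe that only the
ratio of the two moments matters. The substitution $t\mapsto e^\hbar t$ expresses this
ratio exactly through the mean value of a bounded function, so that neither moment
has to be estimated.

Both devices have precedents. Averaging the canonical form along a Poisson spray is
the method of Crainic and M\u{a}rcu\c{t} \cite{CM}; in general a spray only gives a
local groupoid near the zero section \cite{CMS}. Explicit sprays were used for cluster
manifolds by Li and Rupel \cite{LR} and, in homogeneous coordinates, for local
integrations of holomorphic Poisson structures on $\C P_2$ by Madjou \cite{Madjou}.
Other direct integrations in related settings are in \cite[Section 7]{CF} and
\cite{Wensink}. The substitution is modelled on the $q$-Pearson equation of the
log-normal weight, familiar from the Stieltjes--Wigert moment problem (see
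\cite{CK}). The coordinates, the polarizations and the products are those of
\cite{BCST}. So are the short computations of holonomies and of matrix units, which we
repeat in order to give a complete proof.

Section 2 sets the conventions, and Section 3 describes the Poisson sphere and Sheu's
groupoid. In Section 4 we construct the symplectic groupoid. Section 5 treats the two
polarizations and Section 6 the Hilbert algebra.

\section{Conventions}

\subsection{Polarizations and observables}
We fix $\hbar>0$. On a manifold with symplectic form $\Omega$, hamiltonian vector
fields and brackets are given by $\iota_{\chi_g}\Omega=-dg$ and $\{g,h\}=\chi_h(g)$. A
primitive $\Theta$ of $\Omega$ defines the prequantum connection
$\nabla=d-\frac{i}{\hbar}\Theta$ on the trivial line bundle. An isotropic submanifold
is {\it Bohr--Sommerfeld} if $\nabla$ has trivial holonomy on it.

A {\it polarization} is an involutive lagrangian subbundle $F$ of the complexified
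tangent bundle; we call it {\it positive} when $i\Omega(Y,\bar Y)\geq0$ on $F$.
Polarized sections are the sections of the prequantum bundle, tensored with the
half-forms $\sqrt{\det F^\perp}$, that are parallel along $F$. If the flow of $\chi_g$
preserves $F$, then $g$ acts on them by
\begin{equation}\label{quantization}
\widehat g=-i\hbar\,(\nabla_{\chi_g}\otimes1+1\otimes{\rm Lie}_{\chi_g})+g\;.
\end{equation}

\subsection{Groupoids and Hilbert algebras}
We write $l,r,m,\iota$ for the source, target, multiplication and inversion of a
groupoid $\G$, and $\G_2$ for the set of pairs with $r(\gamma_1)=l(\gamma_2)$. The
coboundary of a function on the units is $\partial^*\varphi=l^*\varphi-r^*\varphi$. A
form $\Omega$ on a Lie groupoid is {\it multiplicative} if
$m^*\Omega={\rm pr}_1^*\Omega+{\rm pr}_2^*\Omega$ on $\G_2$. A {\it symplectic groupoid}
is a Lie groupoid with a multiplicative symplectic form; it {\it integrates} the
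Poisson structure for which $l$ is a Poisson map. Following \cite{Hawkins}, a
polarization of $\G$ is {\it multiplicative} if $m_*((F\times F)\cap T_\C\G_2)=F$ at
each composable pair, and {\it hermitian} if $\iota_*F=\bar F$.

A {\it left Hilbert algebra} is a $*$-algebra $\A$ with a scalar product such that left
multiplication is a $*$-representation by bounded operators, $\A^2$ is dense, and
$S:a\mapsto a^*$ is closable. Its {\it modular operator} is $\Delta=S^\dagger\overline S$.

\section{The Poisson sphere and Sheu's groupoid}

On $\sphere^2=\C P_1$ we use homogeneous coordinates $[a:b]$ and the charts $z=a/b$,
$w=b/a$. The semiclassical standard Podle\'s sphere is defined by
$$
\pi=-i(1+|z|^2)\,\partial_z\wedge\partial_{\bar z}
=-i|w|^2(1+|w|^2)\,\partial_w\wedge\partial_{\bar w}\;.
$$
This tensor vanishes only at $N=[1:0]$. On $\C=\sphere^2\setminus\{N\}$ it corresponds
to the symplectic form
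\begin{equation}\label{omega}
\omega=\frac{dz\wedge d\bar z}{i(1+|z|^2)}=-df\wedge d\theta\;,\qquad
f=\log(1+|z|^2)\;,\quad\theta=\arg z\;.
\end{equation}
In particular $\chi_f=-\partial_\theta$. We put $f(N)=\infty$. The round volume form is
$-e^{-f}\omega$, so its {\it modular vector field} $g\mapsto-{\rm div}\,\chi_g=\chi_g(f)$
is the rotation field $\partial_\theta$.

Let $\N=\{0,1,\ldots\}$ and let $\overline\N=\N\cup\{\infty\}$ be its one point
compactification. Sheu's groupoid is the topological subspace
$$
\G_S=\{(m,n)\in\N\times\Z\ |\ m+n\geq0\}\cup\{(\infty,0)\}\subset\overline\N\times\Z\;,
$$
with units $\overline\N$ and product $(m,n)(m+n,k)=(m,n+k)$. Allowing all the arrows
$(\infty,n)$ gives the Cuntz groupoid $\cO_1$. Both carry the cocycle $c_1(m,n)=n$, and
both have a convolution algebra $C_c$ defined by the counting measures \cite{Renault}.
For $m,n\in\N$ let $E_{mn}$ be the characteristic function of the arrow $(m,n-m)$. These
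functions belong to both algebras and satisfy
\begin{equation}\label{matrix_units}
E_{mn}*E_{pq}=\delta_{np}E_{mq}\;,\qquad E_{mn}^*=E_{nm}\;.
\end{equation}

Let $\mu$ be a finite measure on $\overline\N$, with $\mu(n)>0$ for $n\in\N$ and
$\mu(\infty)=0$. The functional $\phi_\mu(a)=\sum_na(n,0)\mu(n)$ defines the GNS scalar
product
$$
\langle a,b\rangle_\mu=\phi_\mu(a^**b)=\sum_\gamma\overline{a(\gamma)}\,b(\gamma)\,\mu(r(\gamma))\;.
$$
The $E_{mn}$ are an orthogonal basis of the GNS space, with $\|E_{mn}\|^2_\mu=\mu(n)$.
The measure $\mu$ is quasi invariant, and its modular function takes the value
$\mu(m)/\mu(n)$ at $(m,n-m)$. For example, $\mu_\hbar(n)=(1-e^{-\hbar})e^{-\hbar n}$ has
modular function $e^{\hbar c_1}$. It corresponds to the Haar state of the quantum
sphere with $q=e^{-\hbar/2}$.

\section{The symplectic groupoid from a flow}

The additive group $\C$ acts on the vectors $u=(a,b)\in\C^2\setminus\{0\}$ by
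$$
u\cdot s=(a+s\bar b,\,b)\;.
$$
For $\lambda\in\C^*$ we have $(\lambda u)\cdot(\lambda s/\bar\lambda)=\lambda(u\cdot s)$.
We therefore consider the hermitian line bundle
$$
\G=\big((\C^2\setminus\{0\})\times\C\big)/\C^*\;,\qquad
(u,s)\sim(\lambda u,\lambda s/\bar\lambda)\;,
$$
over $\sphere^2$, on which the following maps are well defined and smooth:
$$
l[u,s]=[u]\;,\quad r[u,s]=[u\cdot s]\;,\quad\iota[u,s]=[u\cdot s,-s]\;,\quad
\Phi_t[u,s]=[u\cdot ts,\,s]\;.
$$
Each composable pair can be written as $([u,s],[u\cdot s,s'])$, and we define its
product to be $[u,s+s']$. The groupoid axioms are inherited from the action, so $\G$ is
a Lie groupoid whose units are the zero section. The maps $\Phi_t$, $t\in\R$, form a
flow, and $r=l\circ\Phi_1$.

The two charts of $\G$ are related by $[z,1,v]=[1,w,s]$ with $s=wv/\bar w$. In these
charts $l\circ\Phi_t$ is given respectively by
\begin{equation}\label{flow_charts}
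(z,v)\mapsto z+tv\;,\qquad\qquad(w,s)\mapsto\frac{w}{1+ts\bar w}\;.
\end{equation}
Thus $\G$ has two pieces. The dense open set $U=l^{-1}(\C)$ is the pair groupoid
$\C\times\C$, with coordinates $x=z$ and $y=z+v$. The fibre $L=l^{-1}(N)$ is the group
$(\C,+)$, and the flow fixes each of its points.

Put $p=\bar v/(1+|z|^2)$. Since $p\,dz=-\bar s\,dw/(1+|w|^2)$, the assignment of the
covector $2\,{\rm Im}(p\,dz)$ to $[z,1,v]$ extends to an isomorphism
$\G\simeq T^*\sphere^2$ of real vector bundles. On $U$, the tautological form
$\vartheta$ of $T^*\sphere^2$ and the generator $X$ of the flow are
$$
\vartheta=\frac{i(v\,d\bar z-\bar v\,dz)}{1+|z|^2}\;,\qquad
X=v\,\partial_z+\bar v\,\partial_{\bar z}\;,
$$
in the coordinates $(z,v)$. Comparing with (\ref{omega}) we find
\begin{equation}\label{spray}
\iota_X\,l^*\omega=-\vartheta\;.
\end{equation}

\begin{lemma}\label{lemma_form}
The exact form $\Omega=d\int_0^1\Phi_t^*\vartheta\,dt$ is symplectic on $\G$, and
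it equals $l^*\omega-r^*\omega$ on $U$.
\end{lemma}
{\it Proof}. By (\ref{spray}) and Cartan's formula,
$\frac{d}{dt}\Phi_t^*l^*\omega=-\Phi_t^*d\vartheta$ on $U$. Integration over $[0,1]$
gives $\Omega=l^*\omega-r^*\omega$, which is nondegenerate on $\C\times\C$.

Now let $\xi\in L$ and $T=T_\xi L$. The flow fixes $L$ pointwise, and
$l\circ\Phi_t=w+O(|w|^2)$ by (\ref{flow_charts}). Hence $d_\xi\Phi_t$ is the identity
both on $T$ and on $T_\xi\G/T$. Since $T$ is lagrangian for the canonical form
$d\vartheta$, it follows that
$$
\Omega(Y,Z)=d\vartheta(Y,Z)\qquad\hbox{for all }Y\in T,\ Z\in T_\xi\G\;.
$$
A vector in the kernel of $\Omega$ is therefore $d\vartheta$-orthogonal to $T$, and so
lies in $T$. The same identity then puts it in the kernel of $d\vartheta$, which is
zero. $\square$

\medskip
On $U$ the form $l^*\omega-r^*\omega$ is multiplicative and makes $l$ a Poisson map.
Both properties extend by continuity, because $U$ is dense in $\G$ and its composable
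pairs are dense in $\G_2$. The fibres of $l$ are planes, and over $\C$ the product is
addition of the coordinate $v=(1+|z|^2)\bar p$. This proves part ($i$).

\begin{prop}\label{prop_groupoid}
The source simply connected symplectic groupoid of $(\sphere^2,\pi)$ is
$\G\simeq T^*\sphere^2$. In the coordinates $(z,p)$ its structure maps are
$$
l(z,p)=z\;,\qquad r(z,p)=z'=z+(1+|z|^2)\bar p\;,
$$
$$
(z,p)(z',p')=\Big(z,\ p+\frac{1+|z'|^2}{1+|z|^2}\,p'\Big)\;.
$$
Its symplectic form is exact, and it is the extension of $l^*\omega-r^*\omega$.
\end{prop}

The {\it modular function} $c$ is the groupoid cocycle obtained by integrating the
modular vector field along cotangent paths. Equation (\ref{spray}) says that
$t\mapsto\Phi_t\xi$ is a cotangent path from $l(\xi)$ to $r(\xi)$, for the anchor
$dg\mapsto\chi_g$. Hence $c(\xi)=\int_0^1\langle\Phi_t\xi,\partial_\theta\rangle\,dt$ on
$U$, and on all of $\G$ by continuity. The integrand vanishes on $L$. On $U$ it equals
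$\frac{d}{dt}f(z+tv)$, by (\ref{omega}) and (\ref{spray}). Thus
\begin{equation}\label{modular_function}
c(x,y)=f(y)-f(x)\quad\hbox{on }U\;,\qquad\qquad c=0\quad\hbox{on }L\;.
\end{equation}

\begin{rem}{\rm
If $u$ is normalized and regarded as an element of $SU(2)$, the action $u\cdot s$
becomes the dressing action used in \cite{BCST}. We make no use of this fact.}
\end{rem}

\section{Two polarizations of $\G$}

We prequantize $\G$ with the global primitive of Lemma \ref{lemma_form}. The form
$f\,d\theta$ is smooth on $\C$, so
\begin{equation}\label{primitive}
\Theta=f(y)\,d\theta_y-f(x)\,d\theta_x
\end{equation}
is another primitive of $\Omega$ on $U$. As $U$ is simply connected, a gauge
transformation brings the connection on $U$ to the form $d-\frac i\hbar\Theta$. We work
in this gauge. Since $\Theta$ is multiplicative, the convolution over $U$ carries no
twisting cocycle.

\subsection{The real polarization}

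By (\ref{modular_function}), the map $(l^*f,c):\G\to[0,\infty]\times\R$ is a continuous
groupoid morphism onto
$$
{\cal L}=\{(\alpha,\beta)\in\R^2\ |\ \alpha\geq0,\ \alpha+\beta\geq0\}\cup\{(\infty,0)\}\;,
$$
where the product is $(\alpha,\beta)(\alpha+\beta,\beta')=(\alpha,\beta+\beta')$. The
singular real polarization of \cite{BCST} is the partition of $\G$ into the level sets
of this map. As in that paper, the space of leaves $\cal L$ has the relative topology
from $[0,\infty]\times\R$.

\begin{prop}\label{prop_BS}
The Bohr--Sommerfeld leaves form a subgroupoid of $\cal L$, and the map
$(m,n)\mapsto(\hbar m,\hbar n)$ is an isomorphism of topological groupoids from $\G_S$
onto it. The modular function descends to $\hbar c_1$.
\end{prop}
{\it Proof}. The leaf $(\infty,0)$ is the lagrangian plane $L$, which has no holonomy.
Any other leaf is the product of the circles $f(x)=\alpha$ and $f(y)=\alpha+\beta$,
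either of which may reduce to a point. By (\ref{primitive}) their holonomies are
$e^{-2\pi i\alpha/\hbar}$ and $e^{2\pi i(\alpha+\beta)/\hbar}$. So the leaf is
Bohr--Sommerfeld exactly when $\alpha$ and $\alpha+\beta$ belong to $\hbar\N$.
Multiplication by $\hbar$ embeds $\overline\N\times\Z$ topologically in
$[0,\infty]\times\R$ and respects the products. Finally, $c$ is the second coordinate.
$\square$

\subsection{The complex polarization}

The fibres of $l$ are complex lines, so their complexified tangent bundle splits into
smooth line bundles $V^{1,0}\oplus V^{0,1}$. We set
$$
F=V^{0,1}+\iota_*V^{1,0}\;.
$$
On $U$ the inversion exchanges $x$ and $y$, so
$F=\langle\partial_x,\partial_{\bar y}\rangle$. On $L$ it is $s\mapsto-s$, so $F=T_\C L$.
This is the distribution of \cite[Section 7.2]{BCST}, a case of the one introduced for
K\"ahler--Poisson manifolds in \cite{Hawkins}.

\begin{lemma}
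The distribution $F$ is a smooth polarization of $\G$. It is positive, hermitian and
multiplicative, and $\det F$ is trivial.
\end{lemma}
{\it Proof}. We have just seen that the two summands are independent everywhere, so $F$
is a smooth subbundle of rank two. It is lagrangian, involutive and positive on $U$,
hence on $\G$ by continuity. It is hermitian by its definition. Over $U$, the
composable pairs of vectors of $F$ at $((x,y),(y,z))$ are spanned by $(\partial_x,0)$
and $(0,\partial_{\bar z})$, and their products span $F_{(x,z)}$. Over $L$ the product
is the addition $L\times L\to L$, which is a submersion. Thus $F$ is multiplicative.
Lastly, if $E$ is the line bundle $\G\to\sphere^2$, then
$\det F\simeq l^*\bar E\otimes r^*E$. This is trivial because $l\circ\Phi_t$ is a homotopy
from $l$ to $r$. $\square$

\medskip
As in \cite{BCST}, we take polarized sections over $U$, whose complement has measure
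zero. By (\ref{primitive}), the section $\sigma\otimes\sqrt{d\bar x\wedge dy}$ is
polarized when
$$
2\hbar\,x\,\partial_x\sigma=-f(x)\,\sigma\;,\qquad
2\hbar\,\bar y\,\partial_{\bar y}\sigma=-f(y)\,\sigma\;.
$$
Define the positive function $W$ on $[0,\infty)$ by
\begin{equation}\label{weight}
\hbar\,t\,W'(t)=-\log(1+t)\,W(t)\;,\qquad W(0)=1\;.
\end{equation}
This is $\exp(Li_2(-t)/\hbar)$, but (\ref{weight}) is all that we shall use. It shows
that $t^kW(t)$ is eventually decreasing for every $k$, so all the moments of $W$ are
finite. The polarized sections are $\psi(\bar x,y)\sqrt{W(|x|^2)W(|y|^2)}$ with $\psi$
entire, and among them are
$$
\sigma_{m,n}=\bar x^my^n\sqrt{W(|x|^2)W(|y|^2)}\;,\qquad m,n\in\N\;.
$$

The functions $g=l^*f$ and $g=r^*f$ have hamiltonian vector fields $-\partial_{\theta_x}$
and $\partial_{\theta_y}$. In both cases $\Theta(\chi_g)=g$, so (\ref{quantization})
reduces to $-i\hbar\,{\rm Lie}_{\chi_g}$. The respective eigenvalues on
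$\sigma_{m,n}\otimes\sqrt{d\bar x\wedge dy}$ are $\hbar(m+\frac12)$ and
$\hbar(n+\frac12)$. Therefore $D=e^c$ is quantized by $\widehat D=e^{\widehat c}$, with
$$
\widehat D\,\sigma_{m,n}=e^{\hbar(n-m)}\sigma_{m,n}\;.
$$
We denote by $\A$ the linear span of the eigenvectors $\sigma_{m,n}$.

\section{The Hilbert algebra and its modular cocycle}

Let $\Lambda$ and $\rho$ be positive, continuous, rotation invariant functions on
$\sphere^2$. We also regard them as functions of $t=|z|^2\in[0,\infty]$, and we write
$d^2z=|dz\wedge d\bar z|=dt\,d\theta$. Left translations preserve $r$ and are isometries
between the fibres of $l$. Hence $r^*\Lambda\,d^2s$ is a left Haar system on $\G$; on
$U$ it reads $\Lambda(y)\,d^2y$. On the units we take the volume
$\rho\,d^2z/(1+|z|^2)^2$. The convolution, involution and scalar product that
\cite[Section 8]{BCST} attaches to these data are
$$
(\sigma*\sigma')(x,y)=\int_\C\sigma(x,z)\,\sigma'(z,y)\sqrt{\Lambda(z)}\;d^2z\;,\qquad
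\sigma^*(x,y)=\overline{\sigma(y,x)}\;,
$$
$$
\langle\sigma,\sigma'\rangle=\int_{\C^2}\overline{\sigma(x,y)}\,\sigma'(x,y)\,
\frac{\sqrt{\Lambda(x)\rho(y)}}{1+|y|^2}\;d^2x\,d^2y\;.
$$
Integrating over the angles we get
\begin{equation}\label{relations}
\sigma_{m,n}*\sigma_{p,q}=\delta_{np}\,\ell_n\,\sigma_{m,q}\;,\quad
\sigma_{m,n}^*=\sigma_{n,m}\;,\quad
\langle\sigma_{m,n},\sigma_{p,q}\rangle=\delta_{mp}\delta_{nq}\,\ell_mr_n\;,
\end{equation}
where $\ell_n$ and $r_n$ are the finite positive numbers
$$
\ell_n=2\pi\int_0^\infty t^n\sqrt{\Lambda(t)}\;W(t)\,dt\;,\qquad
r_n=2\pi\int_0^\infty t^n\sqrt{\rho(t)}\;\frac{W(t)}{1+t}\,dt\;.
$$
The point of the next lemma is that a dilation by $e^\hbar$ turns the first weight into
the second, up to a factor which is continuous on $[0,\infty]$.

\begin{lemma}\label{lemma_ratio}
We have
$\displaystyle\lim_{n\to\infty}e^{\hbar n}\,\frac{r_n}{\ell_n}
=e^{-\hbar/2}\sqrt{\frac{\rho(\infty)}{\Lambda(\infty)}}$.
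\end{lemma}
{\it Proof}. By (\ref{weight}),
$\frac{d}{ds}\log W(e^{\hbar s}t)=-\log(1+e^{\hbar s}t)$. Integration over $[0,1]$ gives
$$
W(e^\hbar t)=\kappa(t)\,\frac{W(t)}{1+t}\;,\qquad
\kappa(t)=\exp\Big(-\int_0^1\log\frac{1+e^{\hbar s}t}{1+t}\;ds\Big)\;.
$$
The last integrand lies between $0$ and $\hbar s$, and it tends to $\hbar s$ as
$t\to\infty$. So $e^{-\hbar/2}\leq\kappa\leq1$ and $\kappa(\infty)=e^{-\hbar/2}$. Write
$r_n=\int t^n\,d\nu$, where $d\nu=2\pi\sqrt\rho\,W\,dt/(1+t)$, and let $P_n$ be the
probability measure $t^n\,d\nu/r_n$. The substitution $t\mapsto e^\hbar t$ in $\ell_n$
yields
\begin{equation}\label{mean}
\frac{\ell_n}{r_n}=e^{\hbar(n+1)}\int_0^\infty g\;dP_n\;,\qquad
g(t)=\kappa(t)\sqrt{\frac{\Lambda(e^\hbar t)}{\rho(t)}}\;.
\end{equation}
For every $T>0$ we have
$$
P_n([0,T])\leq\frac{T^n\,\nu([0,T])}{(2T)^n\,\nu([2T,\infty))}\longrightarrow0\;.
$$
Since $g$ is bounded and has a limit at infinity, it follows that $\int g\,dP_n$ tends
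to $g(\infty)=e^{-\hbar/2}\sqrt{\Lambda(\infty)/\rho(\infty)}$. $\square$

\medskip
We can now prove part ($iii$).

\begin{prop}\label{prop_hilbert}
The formula $\mu(n)=r_n/\ell_n$, $\mu(\infty)=0$, defines a finite quasi invariant
measure on $\overline\N$, equivalent to $\mu_\hbar$. The space $\A$ is a left Hilbert
algebra, and
$$
e(\sigma_{m,n})=\sqrt{\ell_m\ell_n}\;E_{mn}
$$
defines a $*$-homomorphism $e:\A\to C_c(\G_S)\subset C_c(\cO_1)$ which is an isometry
onto a dense subspace of the GNS space of $\phi_\mu$. The modular operator is
$$
\Delta\,\sigma_{m,n}=e^{\hbar\,c_{\rho,\Lambda}(m,n-m)}\,\sigma_{m,n}\;,\qquad
c_{\rho,\Lambda}=c_1+\partial^*\varphi\;,
$$
where $\varphi$ is the continuous function on $\overline\N$ given by
$$
\varphi(n)=n+\frac1\hbar\log\frac{r_n}{\ell_n}\;,\qquad
\varphi(\infty)=-\frac12+\frac1{2\hbar}\log\frac{\rho(\infty)}{\Lambda(\infty)}\;.
$$
\end{prop}
{\it Proof}. Lemma \ref{lemma_ratio} shows that $\varphi$ is continuous and that $\mu$
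is finite. The measures $\mu$ and $\mu_\hbar$ have the same null sets. Comparing
(\ref{relations}) with (\ref{matrix_units}), and using
$\ell_m\ell_n\|E_{mn}\|_\mu^2=\ell_mr_n$, we see that $e$ is an isometric
$*$-isomorphism onto the span of the $E_{mn}$, which is dense. So we may check the
axioms on this span.

Left multiplication by $E_{mn}$ sends $E_{nk}$ to $E_{mk}$, which has the same norm, and
kills the other basis vectors. It is therefore a partial isometry, and its adjoint is
left multiplication by $E_{nm}$. We have $\A^2=\A$ because $E_{mn}=E_{mn}*E_{nn}$. The
involution preserves each of the mutually orthogonal finite dimensional spaces
$\C E_{mn}+\C E_{nm}$, $m\leq n$, so it is closable. It exchanges $E_{mn}$ and $E_{nm}$,
so $E_{mn}$ is an eigenvector of $\Delta$ with eigenvalue
$$
\frac{\|E_{nm}\|_\mu^2}{\|E_{mn}\|_\mu^2}=\frac{\mu(m)}{\mu(n)}
=e^{\hbar(n-m+\varphi(m)-\varphi(n))}\;.\qquad\square
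$$

\begin{rem}{\rm
\begin{itemize}
\item[$i$)] Our statement differs from \cite[Proposition 8.3]{BCST} in two constants.
There $\mu$ is called a probability measure. This holds after multiplying $\rho$ by
$\mu(\N)^{-2}$, which changes neither $\Delta$ nor $c_{\rho,\Lambda}$. Also, the factor
$1/\hbar$ in $\varphi(\infty)$ is missing there; continuity requires it.
\item[$ii$)] Formula (\ref{mean}) is exact, so it gives bounds for every $n$ and
$\hbar$. For $\rho=\Lambda=1$ they read
$e^{-\hbar(n+1)}\leq\mu(n)\leq e^{-\hbar(n+1/2)}$.
\end{itemize}}
\end{rem}

\section{Conclusions}

\noindent{\bf What the proof uses}. Away from $N$ one is quantizing the pair groupoid of
a plane, and the whole difficulty lies in the behaviour at $N$. On the classical side
it is settled by the flow $\Phi_t$, which gives the extension of $\Omega$, a global
primitive, the modular function and the triviality of $\det F$. On the quantum side it
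is settled by formula (\ref{mean}).

\smallskip
\noindent{\bf The modular class}. Neither $c$ nor $c_1$ is the coboundary of a
continuous function on the units. Up to constants, the only candidates are $-f$ and
$n\mapsto-n$, and these are unbounded. By Proposition \ref{prop_hilbert}, every choice of
$(\rho,\Lambda)$ thus gives the same nontrivial class. The scalar product defined by the
symplectic volume has instead the weight $e^{-(f(x)+f(y))/2}$, which is symmetric in $x$
and $y$. It makes the involution isometric and gives $\Delta=1$. We recover in this way
the observation of \cite{BCST} that the scalar product has to take the modular class
into account.

\end{document}
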